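# An elementary construction of the $p$-adic analytic space of pseudocharacters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chenevier proved that the continuous $d$-dimensional pseudocharacters of a profinite group satisfying Mazur's finiteness condition are parametrized by a quasi-Stein rigid space, which is the generic fibre of the formal moduli scheme of determinants. We give a short proof, valid for all $p$ and $d$. It uses no invariant theory of reductive groups, no Cayley–Hamilton algebras, and no structure theory of determinants. Their place is taken by a linear recurrence for symmetric tensors.

## 1. Introduction

### The theorem

Fix a prime $p$, an integer $d\ge1$ and a profinite group $G$. Mazur's condition is:

**(F)** For every open normal subgroup $N\subset G$, there are only finitely many continuous homomorphisms $N\to\mathbb Z/p$.

Let $A$ be a commutative ring. Given $T:G\to A$ with $T(gh)=T(hg)$, put $S_0=1$ and
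$$S_n(g_1,\dots,g_n)=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\prod_{(i_1\dots i_r)\text{ cycle of }\sigma}T(g_{i_1}\cdots g_{i_r}).$$
When $A$ is a $\mathbb Q$-algebra, $T$ is a *pseudocharacter* (of dimension $d$) if $T(1)=d$ and $S_{d+1}=0$.

A *determinant* (of dimension $d$) over an arbitrary $A$ is a family of maps $D:B[G]\to B$, natural in the commutative $A$-algebra $B$, such that
$$D(1)=1,\qquad D(xy)=D(x)D(y),\qquad D(bx)=b^dD(x)\quad(b\in B).$$
Its *coefficient ring* is the subring of $A$ generated by the coefficients of the polynomials $D(t_1g_1+\dots+t_dg_d)$, for $g_i\in G$. For a topological ring $A$, we call $D$ *continuous* if these coefficients are continuous functions on $G^d$.

Let $\mathcal Z$ be the set of isomorphism classes of pairs $z=(k_z,D_z)$, where $k_z$ is a finite field of characteristic $p$ and $D_z$ is a continuous determinant with coefficient ring $k_z$. A continuous determinant has *residual type $z$* if the closure of its coefficient ring is local and the reduction modulo the maximal ideal is $z$. On a formal scheme we impose this condition on every nonempty affine open. On a rigid space we impose it at every point.

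For a formal scheme or rigid space $Y$, the ring $\mathcal O(Y)$ has the coarsest topology making all restrictions to affine, respectively affinoid, opens continuous.

**Theorem** (Chenevier [C, Theorems D, F and 3.17, Proposition E]). *Assume (F).*

**(a)** *For $z\in\mathcal Z$, the continuous deformations of $D_z$ are pro-represented by a complete noetherian local $W(k_z)$-algebra $R_z$ with residue field $k_z$.*

**(b)** *On formal schemes $Y$ over $\mathbb Z_p$, the functor of continuous determinants over $\mathcal O(Y)$ is represented by $\mathfrak X=\coprod_z\operatorname{Spf}R_z$. Those of residual type $z$ are represented by $\operatorname{Spf}R_z$.*

**(c)** *On rigid spaces $Y$ over $\mathbb Q_p$, the functors of continuous pseudocharacters and of continuous determinants over $\mathcal O(Y)$ coincide. They are represented by Berthelot's generic fibre $X=\coprod_zX_z$ of $\mathfrak X$, and $X_z$ represents those of residual type $z$. Each $X_z$ is a closed subspace of an open unit polydisc. In particular, $X$ is quasi-Stein.*

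**(d)** *The set $\mathcal Z$ is in natural bijection with the continuous semisimple representations $G\to\mathrm{GL}_d(\overline{\mathbb F}_p)$, up to isomorphism and the action of Frobenius on coefficients.*

If $\mathcal Z$ is uncountable, "quasi-Stein" must be read componentwise, here as in [C]; see §6.

### Previous proofs

The central difficulty is that $R_z$ is noetherian, especially when $p\le d$. Chenevier's proof of the theorem has three main ingredients.

1. He reduces to topologically finitely generated groups [C, Lemma 3.8]. This uses the structure theory of algebras with a determinant, and the Cayley–Hamilton identity, which he deduces from Vaccarino's theorem on generic matrices.
2. He treats finitely generated groups by combining Vaccarino's theorem, Donkin's theorem on matrix invariants over $\mathbb Z$, and Seshadri's finite generation theorem [C, Proposition 2.38].
3. He passes from determinants to pseudocharacters using Procesi's embedding theorem [C, Proposition 1.27].

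Quast [Q] and Paškūnas–Quast [PQ] extended the theorem to Lafforgue's pseudocharacters for generalized reductive groups. Together with the comparison theorem of Emerson–Morel [EM], this gives a second proof for $\mathrm{GL}_d$. It rests on Seshadri's geometric invariant theory and on the reconstruction of representations from pseudocharacters.

Ophir [O] made step 3 elementary. Wang-Erickson [W] applied polynomial identity theory to finiteness questions for Cayley–Hamilton algebras.

### What is new

The new ingredient is Lemma 4, a linear recurrence that yields a direct proof of noetherianity (Proposition 6). This replaces steps 1 and 2 and all the theory behind them. The only noncommutative ring theory needed for it is Levitzki's lemma, whose short proof we include. Representations appear only in (d), on which (a)–(c) do not depend.

The other steps adapt known ideas and are also proved in full.

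- Lemma 1 is due to Roby [R].
- Lemma 2 uses Frobenius's recursion [F] in the manner of Buchstaber–Rees [BR] and Ophir [O].
- Section 3 merges Chenevier's completion and compactness arguments into one lemma, which makes formal models of affinoids unnecessary.
- The idea of bounding first-order deformations through nil rings occurs in [C, Lemma 2.26]. There it relies on the Cayley–Hamilton identity and requires $p>d$.

We use without proof only textbook facts: the local decomposition of commutative profinite rings, Witt vectors, the Burnside basis theorem for pro-$p$ groups, and the basics of formal and rigid geometry. Part (d) also uses Wedderburn's theorem and the Nullstellensatz.

## 2. Symmetric tensors

Consider the ring
$$\Gamma=\Gamma(G)=(\mathbb Z[G]^{\otimes d})^{\mathfrak S_d}.$$
It has a $\mathbb Z$-basis of orbit sums $e_\mu$, indexed by the multisets $\mu$ of $d$ elements of $G$. For any commutative ring $B$, the same orbit sums show that $\Gamma_B=\Gamma\otimes B$ is the ring of symmetric tensors in $B[G]^{\otimes_B d}$. We write $x^{(i)}$ for the tensor with $x$ in position $i$ and $1$ elsewhere. Maps defined on $\Gamma$ are extended linearly without change of notation.

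**Lemma 1.** *The formula $D(x)=\varphi(x^{\otimes d})$ gives a bijection between ring homomorphisms $\varphi:\Gamma\to A$ and determinants over $A$.*

*Proof.* Each $\varphi$ clearly gives a determinant. Conversely, let $D$ be given. Take a generic element $x=\sum t_gg$, where the $t_g$ are indeterminates and $g$ runs over a finite subset of $G$. Then $x^{\otimes d}=\sum_\mu t^\mu e_\mu$, and by homogeneity $D(x)=\sum_\mu a_\mu t^\mu$ with $a_\mu\in A$. Setting variables to zero shows that $a_\mu$ does not depend on the finite subset.

We are forced to put $\varphi(e_\mu)=a_\mu$. By naturality, $D(x)=\varphi(x^{\otimes d})$ for every $x$, and in particular $\varphi(1)=1$. For generic $x,y$ in separate variables, comparing coefficients in $D(xy)=D(x)D(y)$ gives $\varphi(e_\mu e_\nu)=\varphi(e_\mu)\varphi(e_\nu)$. ∎

From now on we identify $D$ with $\varphi$. Define finitely many maps $c_\alpha:G^d\to\Gamma$ by
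$$(t_1g_1+\dots+t_dg_d)^{\otimes d}=\sum_\alpha c_\alpha(g_1,\dots,g_d)\,t^\alpha .$$
Their values include all the $e_\mu$, so they span $\Gamma$. Thus the coefficient ring of $D$ is $\varphi(\Gamma)$, and $D$ is continuous exactly when all the $\varphi\circ c_\alpha$ are. In that case the coefficients of $D(t_1g_1+\dots+t_ng_n)$ are continuous on $G^n$ for every $n$, since each monomial involves at most $d$ variables.

We record one consequence:

$(*)$ *A continuous determinant over a discrete ring factors through $\pi:\Gamma(G)\to\Gamma(G/N)$ for some open normal subgroup $N$.*

Indeed, choose $N$ so that all the $\varphi\circ c_\alpha$ factor through $(G/N)^d$. A set-theoretic section of $G\to G/N$ induces an additive section $s$ of $\pi$. The maps $\varphi$ and $\varphi s\pi$ agree on the values of the $c_\alpha$, so they are equal.

**Lemma 2.** *Over a commutative $\mathbb Q$-algebra $A$, the formula $T(g)=\varphi(\sum_i g^{(i)})$ gives a bijection between determinants and pseudocharacters. If $A$ is a topological ring, $T$ is continuous if and only if $D$ is.*

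*Proof.* For $x_1,\dots,x_n\in\mathbb Q[G]$, put
$$[x_1,\dots,x_n]=\sum_{i_1,\dots,i_n\text{ distinct}}x_1^{(i_1)}\cdots x_n^{(i_n)}\in\Gamma_{\mathbb Q},$$
the empty bracket being $1$. The bracket is symmetric and multilinear, and it vanishes for $n>d$. The elements $[g_1,\dots,g_d]$, one for each multiset, are nonzero multiples of the $e_\mu$, so they form a basis of $\Gamma_{\mathbb Q}$. Multiplying out gives
$$[y]\,[x_1,\dots,x_n]=[y,x_1,\dots,x_n]+\sum_i[x_1,\dots,yx_i,\dots,x_n].\tag{1}$$
In particular, the elements $[y]$ generate the algebra $\Gamma_{\mathbb Q}$.

For any $T$ with $T(gh)=T(hg)$, extended linearly, the forms $S_n$ are symmetric and satisfy the same recursion:
$$T(y)S_n(x_1,\dots,x_n)=S_{n+1}(y,x_1,\dots,x_n)+\sum_iS_n(x_1,\dots,yx_i,\dots,x_n).\tag{2}$$
To see this, give $y$ the index $0$ and sort the permutations of $\{0,\dots,n\}$ by the image of $0$.

Given $\varphi$, put $T(x)=\varphi([x])$. Then $T(1)=d$. Also $T(xy)=T(yx)$, because $[xy]-[yx]=[x][y]-[y][x]$. By (1), (2) and induction,
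$$\varphi([x_1,\dots,x_n])=S_n(x_1,\dots,x_n).\tag{3}$$
The case $n=d+1$ shows that $T$ is a pseudocharacter. The case $n=d$ shows that $T$ determines $\varphi$.

Conversely, given a pseudocharacter $T$, define a linear map $\varphi:\Gamma_{\mathbb Q}\to A$ by (3) for $n=d$. Putting $y=1$ in (1) gives $[1,x_1,\dots,x_n]=(d-n)[x_1,\dots,x_n]$, and (2) gives the same relation for the $S_n$. So (3) holds for all $n\le d$, by descending induction. In particular, $\varphi(1)=1$ and $\varphi([y])=T(y)$.

Since $S_{d+1}=0$, equations (1) and (2) for $n=d$ give $\varphi([y]u)=\varphi([y])\varphi(u)$ for all $u\in\Gamma_{\mathbb Q}$. As the $[y]$ generate $\Gamma_{\mathbb Q}$, the map $\varphi$ is a ring homomorphism.

Finally, $D(x)=S_d(x,\dots,x)/d!$, and $T(g)$ is the coefficient of $t$ in $D(1+tg)$. This proves the continuity assertion. ∎

## 3. The universal profinite ring

Put
$$R=\varprojlim\Gamma/\mathfrak a,$$
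where $\mathfrak a$ runs over the two-sided ideals such that $\Gamma/\mathfrak a$ is a finite commutative ring of $p$-power order and $\Gamma\to\Gamma/\mathfrak a$ is a continuous determinant. This family is closed under finite intersections. The map $\Gamma\to R$ is a continuous determinant with dense image.

**Lemma 3.** *Let $A$ be a complete Hausdorff commutative topological ring in which $p^n\to0$ and the open additive subgroups form a basis of neighbourhoods of $0$. Then continuous determinants over $A$ correspond bijectively to continuous homomorphisms $R\to A$. The image of $R$ is the closure of the coefficient ring.*

The lemma applies both to admissible $\mathbb Z_p$-algebras and to affinoid $\mathbb Q_p$-algebras.

*Proof.* Since $\Gamma$ has dense image in the compact ring $R$, it suffices to extend a given continuous determinant $\varphi:\Gamma\to A$ continuously to $R$.

The additive group $\varphi(\Gamma)$ is generated by the compact set $\bigcup_\alpha\varphi(c_\alpha(G^d))$. For an open subgroup $U\subset A$, the group $A/U$ is discrete and $p$-power torsion. So the image of $\varphi(\Gamma)$ in $A/U$ is a finite $p$-group. Hence the closure $C$ of $\varphi(\Gamma)$ is a compact ring whose additive group is pro-$p$.

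Each $U$ contains the ideal $\{c\in C:cC\subset U\}$ of $C$, which is open by compactness. Thus $C$ is the inverse limit of its quotients by open ideals. Each of these quotients is one of the rings $\Gamma/\mathfrak a$, and passing to the limit gives $R\to C$. ∎

A commutative profinite ring is a product of profinite local rings, one for each open maximal ideal. By Lemma 3, the open maximal ideals of $R$ are indexed by $\mathcal Z$. Therefore
$$R=\prod_{z\in\mathcal Z}R_z,$$
where $R_z$ is profinite and local with residue field $k_z$. It is canonically a $W(k_z)$-algebra.

## 4. The rings $R_z$ are noetherian

**Lemma 4 (the recurrence).** *Let $B$ be a commutative ring, $N\subset G$ a normal subgroup, and $J$ the kernel of $\Gamma(G)_B\to\Gamma(G/N)_B$. Suppose that $x\in B[G]$ maps to $0$ in $B[G/N]$. Then, for all $r\in B[G]$, $b\in B$ and $n\ge2^d$,*
$$(r+bx^n)^{\otimes d}\equiv r^{\otimes d}\pmod{J^2}.$$

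*Proof.* Put $u_n=(r+bx^n)^{\otimes d}-r^{\otimes d}$. Clearly $u_n\in J$ for all $n\ge1$. Expanding gives
$$u_n=\sum_{\emptyset\ne P\subset\{1,\dots,d\}}x_P^{\,n}\,y_P,\qquad x_P=\prod_{i\in P}x^{(i)},\qquad y_P=b^{|P|}\prod_{i\notin P}r^{(i)}.$$
The $m=2^d-1$ elements $x_P$ commute with each other, are permuted by $\mathfrak S_d$, and map to $0$ in $B[G/N]^{\otimes d}$. Hence
$$\prod_P(\lambda-x_P)=\lambda^m+a_1\lambda^{m-1}+\dots+a_m\qquad\text{with all }a_j\in J.$$
For $n>m$, substitute $\lambda=x_P$, multiply on the right by $x_P^{\,n-m}y_P$, and sum over $P$. This gives
$$u_n=-a_1u_{n-1}-\dots-a_mu_{n-m}\in J^2.\qquad∎$$

The next lemma is due to Levitzki [L]. Its proof is a classical computation; compare Klein [K].

**Lemma 5.** *Let $E$ be a finitely generated associative ring without unit. If there is an $n$ such that $a^n=0$ for all $a\in E$, then $E$ is nilpotent.*

*Proof.* Suppose not. Each power $E^m$ is finitely generated as an ideal, by the products of $m$ generators. So Zorn's lemma gives an ideal that is maximal among those containing no power of $E$. Divide by it. Now $E$ is not nilpotent and every nonzero ideal contains a power of $E$. Hence no nonzero ideal is nilpotent.

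Take $n$ minimal for this ring. Then $n\ge2$, and $c=a^{n-1}\ne0$ for some $a$. Let $s\in E$ and $b=cs$. Since $ab=0$,
$$0=(a+b)^n=\sum_{i=1}^nb^ia^{n-i}=csc+csc\,w,\qquad\text{where } w=\sum_{i=2}^ns\,b^{i-2}a^{n-i}\in E.$$
Iterating gives $csc=csc\,(-w)^n=0$. So $cEc=0$, and the nonzero ideal generated by $c$ has cube zero. This is a contradiction. ∎

**Proposition 6.** *Under (F), each $R_z$ is a topological quotient of some $W(k_z)[[t_1,\dots,t_n]]$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $R_z$, and let $A$ be the quotient of $R_z$ by the closure of $(p)+\mathfrak m^2$. Let $\varphi:\Gamma\to A$ be the natural map and $D$ its determinant. The main point is that $A$ is finite.

*Step 1: a nil ideal of bounded index.* Put $B=\mathbb F_p[t_1,\dots,t_d]$ and
$$K=\{x\in\mathbb F_p[G]\ :\ D(r+bx)=D(r)\text{ for all }r\in B[G],\ b\in B\}.$$
This is an additive subgroup. For $g\in G$ we have $D(r+bgx)=D(g)D(g^{-1}r+bx)$, so $gK\subset K$. Likewise $Kg\subset K$. Thus $K$ is a two-sided ideal.

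By $(*)$, the determinant $D_z$ factors through $\Gamma(G/N)$ for some open normal $N$. With $J$ as in Lemma 4, this gives $\varphi(J)\subset\mathfrak mA[t_1,\dots,t_d]$, and so $\varphi(J^2)=0$. Fix a power $q\ge2^d$ of $p$. Lemma 4 now says that
$$x^q\in K\quad\text{for all }x\in\ker(\mathbb F_p[G]\to\mathbb F_p[G/N]).\tag{4}$$

*Step 2: an open subgroup.* Let $H=\{h\in N:h-1\in K\}$, the kernel of $N\to(\mathbb F_p[G]/K)^\times$. It is closed, because $A$ is Hausdorff and the coefficients of $D(r+b(h-1))$ are continuous in $h$.

For $h\in N$, (4) gives $h^q-1=(h-1)^q\in K$. So $N/H$ has exponent dividing $q$, and is a pro-$p$ group. By (F) and the Burnside basis theorem, it is topologically generated by finitely many elements $h_i$.

Let $E\subset\mathbb F_p[G]/K$ be the subring without unit generated by the $h_i-1$. By (4) and Lemma 5, it is nilpotent. Being finitely generated over $\mathbb F_p$, it is finite. The subgroup of $N/H$ generated by the $h_i$ embeds in $1+E$, so it is finite as well as dense. Hence $N/H$ is finite, and $H$ is open in $G$.

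*Step 3: conclusion.* For $g\in G$ and $h\in H$ we have $gh-g\in K$. So $D(t_1g_1+\dots+t_dg_d)$ depends only on the cosets $g_iH$, and the maps $\varphi\circ c_\alpha$ take finitely many values. These values span the dense $\mathbb F_p$-subspace $\varphi(\Gamma)$ of $A$. Therefore $A$ is finite.

Choose $a_1,\dots,a_n\in\mathfrak m$ whose images generate $\mathfrak mA$. Consider the continuous map $W(k_z)[[t_1,\dots,t_n]]\to R_z$ sending $t_i$ to $a_i$. In each quotient of $R_z$ by a proper open ideal, the maximal ideal is nilpotent, and by Nakayama's lemma it is generated by $p$ and the $a_i$. So our map surjects onto each such quotient. By compactness, it is surjective and is a topological quotient map. ∎

In particular, $R_z$ is noetherian and its topology is the $\mathfrak m$-adic one.

## 5. Proof of the theorem

**Part (a).** Let $A$ be a finite local $W(k_z)$-algebra with residue field $k_z$. By Lemma 3, the continuous deformations of $D_z$ to $A$ are the continuous homomorphisms $R\to A$ lifting $R\to k_z$. These are the local $W(k_z)$-algebra maps $R_z\to A$, so Proposition 6 proves (a). If $D_z$ is viewed over a larger finite field $k$, the same argument gives the ring $R_z\otimes_{W(k_z)}W(k)$.

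**A common reduction for (b) and (c).** As a topological ring, $\mathcal O(Y)$ is the inverse limit of the $\mathcal O(U)$, where $U$ runs over the affine, respectively affinoid, opens of $Y$. So a continuous determinant on $Y$ is a compatible family of continuous determinants on these $U$. The same holds for morphisms out of $Y$. It therefore suffices to give natural bijections when $Y=\operatorname{Spf}A$ or $Y=\operatorname{Sp}A$.

By Lemma 3, a continuous determinant over $A$ is a continuous homomorphism $f:R\to A$. The idempotents $\varepsilon_z$ of $R=\prod R_z$ tend to $0$ and sum to $1$. The ring $A$ has a neighbourhood of $0$ consisting of topologically nilpotent elements, and this neighbourhood contains no nonzero idempotent. So almost all the $f(\varepsilon_z)$ vanish, and the others sum to $1$. We obtain:

$(**)$ *A continuous determinant over $A$ is the same as a decomposition $A=\prod_zA_z$, with almost all $A_z=0$, together with continuous homomorphisms $R_z\to A_z$.*

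The closure of the coefficient ring is $f(R)$. So, for $A\neq0$, this closure is local with reduction $z$ exactly when $f$ factors through $R_z$.

**Part (b).** Morphisms $\operatorname{Spf}A_z\to\operatorname{Spf}R_z$ are continuous homomorphisms $R_z\to A_z$. Since $\operatorname{Spf}A$ is quasi-compact, the data in $(**)$ are exactly a morphism $\operatorname{Spf}A\to\mathfrak X$. By the preceding paragraph, residual type $z$ means that this morphism factors through $\operatorname{Spf}R_z$.

**Part (c).** The two functors coincide by Lemma 2. Write
$$W=W(k_z),\qquad L=W[1/p],\qquad R_z=W[[t_1,\dots,t_n]]/(f_1,\dots,f_s).$$
By its construction [dJ, §7.1], Berthelot's generic fibre $X_z$ is the closed subspace $f_1=\dots=f_s=0$ of the open unit polydisc over $L$, viewed as a rigid space over $\mathbb Q_p$.

Let $A$ be affinoid. A continuous homomorphism $W[[t_1,\dots,t_n]]\to A$ amounts to a $\mathbb Q_p$-algebra map $L\to A$ together with $n$ topologically nilpotent elements of $A$. An element of $A$ is topologically nilpotent if and only if its supremum seminorm is less than $1$ [BGR, §6.2.3]. So these data are exactly a morphism from $\operatorname{Sp}A$ to the polydisc. Imposing the equations $f_j=0$ gives
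$$\operatorname{Hom}_{\rm cont}(R_z,A)=\operatorname{Hom}(\operatorname{Sp}A,X_z).$$
This bijection is induced by the canonical map $R_z\to\mathcal O(X_z)$. Together with $(**)$, it shows that $X=\coprod X_z$ represents the functor.

Applying this to residue fields, a determinant on $Y$ has residual type $z$ at a point $y$ exactly when $y$ maps to $X_z$. Since $X_z$ is open in $X$, it represents the determinants of residual type $z$.

The space $\operatorname{Sp}L$ is a closed point of the open unit disc over $\mathbb Q_p$, so $X_z$ is also closed in an open unit polydisc over $\mathbb Q_p$. Finally, the affinoids
$$X_{z,j}=X_z\cap\{|t_i|\le p^{-1/j}\text{ for all }i\},\qquad j\ge1,$$
form an increasing admissible cover of $X_z$. The restriction maps have dense image, since the image of $L[t_1,\dots,t_n]$ is dense in each $\mathcal O(X_{z,j})$. Thus $X_z$ is quasi-Stein. If $\mathcal Z=\{z_1,z_2,\dots\}$ is countable, the affinoids $\coprod_{i\le j}X_{z_i,j}$ form such a cover of all of $X$.

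**Part (d).** We argue as Frobenius did for the group determinant [F]. Let $k=\overline{\mathbb F}_p$, with the discrete topology. A continuous determinant over $k$ has finite coefficient ring, so $\mathcal Z$ is the set of Frobenius orbits of such determinants. By $(*)$, it suffices to show that for finite $G$, every determinant $D$ over $k$ equals $\det\rho$ for a semisimple $\rho$, unique up to isomorphism.

Let $\rho_1,\dots,\rho_s$ be the irreducible representations of $G$ over $k$, of dimensions $n_i$. By Wedderburn's theorem, $k[G]\to\prod M_{n_i}(k)$ is surjective with nilpotent kernel. So the polynomials $\det\rho_i$ on $k[G]$ are irreducible and pairwise non-proportional, and $x\in k[G]$ is a unit if and only if none of them vanishes at $x$.

The polynomial $D$ does not vanish at any unit. By the Nullstellensatz, it divides a power of $\prod_i\det\rho_i$. Since $D(1)=1$, we get $D=\prod_i(\det\rho_i)^{m_i}$ for unique integers $m_i\ge0$. Comparing degrees gives $\sum m_in_i=d$. Hence $\rho=\bigoplus_i\rho_i^{\oplus m_i}$ is the required representation. ∎

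## 6. Two remarks on conventions

**Characteristic polynomials.** Our definition of continuity is that of [C, §2.30]. Chenevier also describes continuity and the coefficient ring using only the coefficients $\Lambda_i(g)$ of $D(1+tg)$. The two descriptions agree, as follows.

Regard $g_1,\dots,g_d$ as noncommuting letters. Modulo $(t_1,\dots,t_d)^{d+1}$, the element $1+\sum t_ig_i$ is a finite product of factors $1\pm t^\beta w$, where $|\beta|\ge1$ and $w$ is a word in the $g_i$. Such a product is built by correcting the error one degree at a time. Apply $D$ and take the part of degree $d$. This writes each $\varphi(c_\alpha(g_1,\dots,g_d))$ as a fixed integer polynomial in the $\Lambda_i(w)$. Conversely, each $\Lambda_i(g)$ is a coefficient of $D(t_1\cdot1+t_2g)$.

**Countability.** Kiehl's definition of a quasi-Stein space asks for a countable exhaustion by affinoids. We constructed one whenever $\mathcal Z$ is countable. By (d), this holds if $G$ has countably many open subgroups. That covers topologically finitely generated groups and the Galois groups of number fields and $p$-adic fields.

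Condition (F) alone does not give a countable exhaustion. Take $d=1$ and $G=(\mathbb Z/\ell)^I$, with $\ell\ne p$ prime and $I$ uncountable. Then (F) holds and uncountably many $X_z$ are nonempty, while an affinoid meets only finitely many of them. In this generality, the last assertion of (c) means that $X$ is a disjoint union of quasi-Stein spaces, which is also what the proof of [C, Theorem 3.17] establishes.
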